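\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{define}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ML}{ML}

\title{Shortening the proof for four lonely runners with a common factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\norm{x}$ for the distance between $x$ and $\Z$. The maximum loneliness of positive integer speeds $v_1,\ldots,v_n$ is
$$\ML(v_1,\ldots,v_n)=\max_{t\in\mathbb{R}}\min_{1\le i\le n}\norm{tv_i}.$$
Fan and Sun showed that four speeds with greatest common divisor $1$, two of which have a common factor of at least $3$, satisfy $\ML\ge 1/4$ unless they are $1,2,3,12k$. Their proof relies on computer searches, as does the later classification of Yi, Gill, Kim, and Bu, which also implies the result. We give a short elementary proof that uses no computer and no outside theorem.
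\end{abstract}

\maketitle

\section{Introduction}

The Lonely Runner Conjecture goes back to Wills \cite{wills} and Cusick \cite{cusick}; its history is surveyed in \cite{perarnau}. Suppose that $n$ runners leave the origin of the track $\mathbb{R}/\Z$ together, with positive integer speeds $v_1,\ldots,v_n$. The quantity
$$\ML(v_1,\ldots,v_n)=\max_{t\in\mathbb{R}}\min_{1\le i\le n}\norm{tv_i}$$
measures how far from the origin they can all be at once. Here $\norm{x}$ is the distance between $x$ and $\Z$.

\begin{conj}[Wills, Cusick]
All positive integers $v_1,\ldots,v_n$ satisfy $\ML(v_1,\ldots,v_n)\ge 1/(n+1)$.
\end{conj}

Kravitz \cite{kravitz} conjectured further that every value of $\ML$ below $1/n$ has the form $s/(ns+1)$, and proved this for $n\le3$. Fan and Sun \cite{fansun} refuted it for $n=4$ and proposed to allow the values $s/(ns+k)$ with $k\le n$. Most of their paper is spent proving this amended conjecture for four speeds, two of which have a common factor of at least $3$. That theorem is our subject. We know of two earlier routes to it.

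\begin{itemize}
\item The proof in \cite{fansun} uses a shifted three-runner theorem, two lemmas on very fast runners, and a long case analysis. For the common factors $3$ and $5$, several branches end in computer searches, with speeds in the thousands.
\item Jain and Kravitz \cite{jain} found the values below $1/4$ for four speeds up to finitely many exceptions. Yi, Gill, Kim, and Bu \cite{yi} then listed all quadruples with $\ML<1/4$, and the theorem can be read off from their list. Their stronger result uses the geometry of numbers, an enumeration of subtori, and a search through the primitive quadruples of Euclidean length below $512$.
\end{itemize}

The proof below needs only arithmetic progressions on the circle.

\section{Main Results}

In Section \ref{sec:prelim}, we prove three short lemmas on at most three runners. In Section \ref{sec:factors}, we use them to prove the main theorem.

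\begin{theorem}[Fan and Sun; see Theorem \ref{thm:lower} and Proposition \ref{prop:exception}]\label{thm:main}
Suppose that the positive integers $v_1,v_2,v_3,v_4$ have greatest common divisor $1$, and that two of them have a common factor of at least $3$. Then
$$\ML(v_1,v_2,v_3,v_4)\ge\frac14,$$
unless the speeds are $1,2,3,12k$ in some order for a positive integer $k$. In that case $\ML=3k/(12k+1)$.
\end{theorem}

No two of $1,2,3,12k$ have a common factor above $3$, so for such factors there is no exception.

We keep the opening move of \cite{fansun}, which is to jump in time by multiples of $1/g$, where $g$ is the common factor, and to ask whether the other two speeds agree up to sign modulo $g$. Three changes remove the long casework and the searches.
\begin{enumerate}[label=(\roman*)]
\item If the two speeds do not agree, one auxiliary runner settles all $g$ together. Fan and Sun use such a runner only when $g=5$ and one speed is $1$.
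\item If they agree, let their difference be $ge$. We jump a second time, by multiples of $1/e$ or of $1/f$ for a divisor $f$ of $e$, from a starting time chosen so that small moduli need no separate treatment.
\item In the remaining cases we use an explicit inequality for the success of the first jump (Lemma \ref{lem:lift}), in place of the lemmas on very fast runners.
\end{enumerate}

For completeness, Section \ref{sec:exact} also proves the formula behind the counterexamples of \cite{fansun}. The original proofs of this formula and of the value $3k/(12k+1)$ are already short, and we follow them closely.

\section{Preliminaries}\label{sec:prelim}

\begin{define}
An integer speed $u$ is \emph{valid} at time $t$ if $\norm{ut}\ge1/4$, that is, if $ut\in[1/4,3/4]$ modulo $1$.
\end{define}

The sign of a speed does not affect validity, and $\ML\ge1/4$ means that all speeds are valid at some common time. The invalid positions form open intervals of length $1/2$, separated by closed intervals of length $1/2$.

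A \emph{pre-jump} \cite{bienia,kravitz} replaces $t$ by $t+h/m$ with $h\in\Z$. It leaves in place every runner whose speed is a multiple of $m$.

\begin{lemma}[One runner]\label{lem:one}
If $m\nmid u$, then for every $t$ the speed $u$ is valid at some time $t+h/m$.
\end{lemma}

\begin{proof}
The positions $u(t+h/m)$ are two or more equally spaced points of the circle, so they meet every closed arc of length $1/2$.
\end{proof}

The next lemma and its proof are essentially due to Fan and Sun \cite{fansun}.

\begin{lemma}[Two runners]\label{lem:two}
Let $u$ be coprime to $m$, let $v\not\equiv0,\pm u\pmod m$, and let $t$ be real. If $m=5$, assume that $\norm{5ut}\ge1/4$. Then $u$ and $v$ are both valid at some time $t+h/m$.
\end{lemma}

\begin{proof}
Increase $h$ in steps of an inverse of $u$ modulo $m$. At each step, $u$ moves by $1/m$, and $v$ moves by $z/m$ in a fixed direction, where $2\le z\le m/2$. In particular $m\ge4$.

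The speed $u$ is valid at $N\ge\floor{m/2}$ consecutive times of this sequence. If $m=5$, then $ut\in[1/4,7/20]$ modulo $1/5$, so we can take $N=3$. For every $m\ge4$ we thus have $N-1\ge m/4$. Over these $N$ times, $v$ travels a distance $(N-1)z/m\ge1/2$, so it cannot stay in one invalid interval. Its steps have length at most $1/2$, so it cannot pass directly from one invalid interval to another. Hence it is valid at one of the $N$ times.
\end{proof}

Part (b) below is the classical three-runner case of the Lonely Runner Conjecture \cite{betke,cusick}. We derive it as Fan and Sun derive its shifted version.

\begin{lemma}\label{lem:three}
Let $u\le v\le w$ be positive integers.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The speeds $u,v$ are both valid at some time in $\left[\frac1{4u},\frac5{12u}\right]$.
\item The speeds $u,v,w$ are all valid at some time.
\end{enumerate}
\end{lemma}

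\begin{proof}
(a) The speed $u$ is valid on the whole interval. If $v\le3u$, take the left endpoint. Otherwise $v$ travels a distance $v/(6u)>1/2$ during the interval.

(b) By (a) and scaling, assume $u<v<w$ and $\gcd(u,v,w)=1$. If $m=\gcd(v,w)>1$, make $v,w$ valid by (a), and then make $u$ valid by Lemma \ref{lem:one}. Otherwise put $m=v+w$. If $m=5$, the speeds are $1,2,3$ and $t=1/4$ works. If $m\ne5$, then $v$ is coprime to $m$ and $u\not\equiv0,\pm v\pmod m$, so Lemma \ref{lem:two} makes both valid at a time $h/m$. At that time $w\equiv-v \pmod m$ is valid too.
\end{proof}

\section{Achieving values below $1/4$}\label{sec:exact}

This section is used only for exact values. Speed sets of the shape considered here were also studied by Liu and Zhu \cite{liuzhu}, in connection with distance graphs. The second half of the next proof is a standard perturbation argument \cite[Proposition 2.1]{kravitz}.

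\begin{lemma}\label{lem:upper}
Suppose that $y$, $x-y$, $x$, and $x+y$ all occur among the speeds. Then $\ML$ is attained at a time in $\frac1N\Z$, where $N$ is the sum of two of the speeds, and $\ML\le\floor{N/4}/N$.
\end{lemma}

\begin{proof}
The four cosines in the identity
$$\cos2\pi(x-y)t+\cos2\pi(x+y)t=2\cos2\pi xt\,\cos2\pi yt$$
cannot all be negative, so $\delta=\ML$ satisfies $0<\delta\le1/4$. At an optimal time $t$, one runner is at $\delta$ and another is at $-\delta$, since otherwise a small change of $t$ would increase the minimum. If $N$ is the sum of their speeds, then $Nt\in\Z$, and hence $N\delta\in\Z$.
\end{proof}

\begin{theorem}[Fan and Sun]\label{thm:family}
Every integer $s\ge0$ satisfies $\ML(8,4s+3,4s+11,4s+19)=\dfrac{2s+7}{8s+30}$.
\end{theorem}

\begin{proof}
Put $x=4s+11$ and $y=8$. The pairwise sums are $x,x+8,x+16$, which are $3$ modulo $4$, and $2x-8,2x,2x+8$, which are $2$ modulo $4$. Lemma \ref{lem:upper} gives
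$$\ML\le\frac14-\min\left(\frac3{4(x+16)},\frac2{4(2x+8)}\right)=\frac14-\frac1{4x+16}=\frac{2s+7}{8s+30}=:\delta.$$
The speed $w=x+8$ is coprime to $N=2x+8=8s+30$, and modulo $N$ the four speeds are $2w,-3w,-w,w$. So at some time in $\frac1N\Z$ the runners are at $2\delta,-3\delta,-\delta,\delta$. Each of these is at least $\delta$ from the origin.
\end{proof}

\section{Large common factors}\label{sec:factors}

\subsection{Lifting a time}
The main case of the theorem concerns speeds $ga,gb,c,d$ with $c\equiv d\pmod g$. We look for a time $\tau$ at which the reduced speeds $a,b$ are valid, and then choose among the times $(\tau+h)/g$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $g\ge3$ and $a,b,e$ be positive integers, let $c$ be an integer coprime to $g$, and put $d=c+ge$. Suppose that $a$ and $b$ are valid at time $\tau$. Each of the following conditions gives a time at which $ga,gb,c,d$ are all valid.
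\begin{enumerate}[label=\textup{(\Alph*)}]
\item We have $e\tau\equiv y\pmod1$ with $0\le y\le\frac12$, and some integer $j$ satisfies
$$\frac g4\le c\tau+j\le\frac{3g}4-gy.$$
\item We have $\norm{e\tau}\le\frac16$.
\item We have $e\tau\equiv\frac14\pmod1$, and either $g\ge4$ or $c\tau\notin(\frac12,\frac34)$ modulo $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (A). Choose $h$ with $ch\equiv j\pmod g$, and put $t=(\tau+h)/g$. Then $ga$ and $gb$ are valid at $t$. Modulo $1$, the runner $c$ is at $x=(c\tau+j)/g$ and the runner $d$ is at $x+y$. Both are valid, since $1/4\le x\le x+y\le3/4$.

Under (B), replace $\tau$ by $-\tau$ if needed, so that $0\le y\le1/6$. The interval in (A) then has length $g(1/2-y)\ge1$, so $j$ exists. Under (C), the interval is $[g/4,g/2]$. It has length at least $1$ if $g\ge4$, and it is $[3/4,3/2]$ if $g=3$.
\end{proof}

\subsection{A common factor between two speeds}

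\begin{theorem}\label{thm:lower}
Under the hypotheses of Theorem \ref{thm:main}, either all four speeds are valid at some time, or the speeds are $1,2,3,12k$ in some order.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:three}(b), we may assume that the speeds are distinct. If three of them have a common factor $m>1$, make those three valid by Lemma \ref{lem:three}(b), and then the fourth by Lemma \ref{lem:one}. So assume that no three speeds have a common factor above $1$. Order them so that $g=\gcd(v_1,v_2)\ge3$ and $v_3<v_4$. Then $v_3$ and $v_4$ are coprime to $g$.

Suppose that $v_3\not\equiv\pm v_4\pmod g$. By Lemma \ref{lem:three}(b), there is a time $t$ at which $v_1$, $v_2$, and the auxiliary speed $5v_3$ are valid. Lemma \ref{lem:two} with $m=g$ and $u=v_3$ now makes $v_3$ and $v_4$ valid without moving $v_1$ or $v_2$.

We may therefore put $d=v_4$ and choose $c=\pm v_3$ with $c\equiv d\pmod g$. Write
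$$v_1=ga,\qquad v_2=gb,\qquad d=c+ge.$$
Here $a,b$ are distinct and coprime, $d>|c|$, and $e\ge1$. It suffices to find a time $\tau$ as in Lemma \ref{lem:lift}.

\medskip\noindent\textbf{Case 1: $e\ge2$ and $e\notin\{a,b\}$.} We arrange condition (B).
\begin{itemize}
\item Suppose that $e$ is not coprime to one of $a,b$, say $f=\gcd(a,e)>1$. First make $a$ valid with $\norm{e\tau}\le1/8$. If $e\nmid a$, Lemma \ref{lem:one} gives such a time $h/e$. If $e\mid a$, then $a\ge2e$ and $\tau=1/(4a)$ works. Since $f\nmid b$, a pre-jump by a multiple of $1/f$ then makes $b$ valid, and it moves neither $a$ nor $e$.
\item Suppose that $e$ is coprime to both $a$ and $b$. If $a\equiv\pm b\pmod e$, Lemma \ref{lem:one} gives a time $h/e$ at which $a$, and hence $b$, is valid. Otherwise put $u=\max(a,b)\ge2$. Lemma \ref{lem:two} with $m=e$ makes $a$ and $b$ valid at a time $\tau=1/(4eu)+h/e$, and $\norm{e\tau}=1/(4u)\le1/8$.
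\end{itemize}

\medskip\noindent\textbf{Case 2: $e\ge2$ and $e\in\{a,b\}$, say $e=a$.} By Lemma \ref{lem:one}, $b$ is valid at some time $\tau_0=1/(4a)+h/a$. Since $a\tau_0\equiv1/4 \pmod 1$, condition (C) settles $g\ge4$. Let $g=3$. We must also keep $c\tau$ out of the arc $I=(1/2,3/4)$. Note that if $a$ is even, then $b$ is odd, and $c,d$ are odd because $v_1$, $c$, and $d=c+v_1$ are not all even.
\begin{itemize}
\item If $a$ and $b$ are odd, then $\tau=a/4$ satisfies (C), with $a,b$ valid.
\item If $a$ is odd and $b$ is even, then both $\tau_0$ and $1/2-\tau_0$ put $a$ at $1/4$ and keep $b$ valid. The two positions of $c$ add up to $c/2$, so they are not both in $I$.
\item If $4\mid a$, then the four times $\tau_0+h/4$ put $a$ at $1/4$. At least two of them make $b$ valid, and at most one puts $c$ in $I$.
\item If $a\equiv2\pmod4$, then none of $3a,3b,c,d$ is a multiple of $4$, so all are valid at $t=1/4$.
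\end{itemize}

\medskip\noindent\textbf{Case 3: $e=1$.} Say $a<b$. If $a\ge3$, Lemma \ref{lem:three}(a) makes $a,b$ valid at a time $0<\tau\le5/36$, and (B) holds. If $a\le2$ and $4\nmid b$, then $a,b$ are valid at $\tau=1/4$, and (C) holds. As $a$ and $b$ are coprime, this leaves only $a=1$ and $4\mid b$.

In this last situation we use (A) with $y=\tau=(1+\sigma)/4$. On putting $n=2g-c-4j$, our task becomes to find a real $\sigma\ge0$ and an integer $n\equiv2g-c\pmod4$ such that
\begin{equation}\label{eq:goal}
\norm{b\sigma/4}\ge\frac14\qquad\text{and}\qquad d\sigma\le n\le g+c\sigma.
\end{equation}
Indeed, since $d=c+g$, these inequalities force $\sigma\le1$. Thus $1/4\le\tau\le1/2$, and the speed $a=1$ is valid.

The first condition in \eqref{eq:goal} holds for all $\sigma\in[1/b,3/b]$. Let $n$ be the least integer in its residue class with $n\ge d/b$. If $n\le3d/b$, then $\sigma=n/d$ works, because $g+c\sigma-d\sigma=g(1-\sigma)>0$. So let $n>3d/b$. Then $n<d/b+4<n/3+4$, which gives $n\le5$. Both $\sigma=1/b$ and $\sigma=3/b$ now satisfy $d\sigma\le n$, so one of them works unless
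\begin{equation}\label{eq:fail}
n>g+\frac cb\qquad\text{and}\qquad n>g+\frac{3c}b.
\end{equation}
Assume \eqref{eq:fail}. From $d>|c|$ we get $c>-g/2$, and so $n>7g/8$. Hence $3\le g\le n\le5$, and three possibilities remain.
\begin{itemize}
\item $n=g$. Then $-g/2<c<0$ and $c\equiv g\pmod4$, which forces $g=3$ and $c=-1$. The speeds are $3,3b,1,2$ with $4\mid b$. This is the stated exception.
\item $n=5>g$. The minimality of $n$ gives $d>b$. Together with $c\equiv2g-5\pmod4$, this gives $c\ge b+1$ if $g=3$, and $c\ge b-1$ if $g=4$. So $g+3c/b\ge3+9/4>5$, contrary to \eqref{eq:fail}.
\item $n=4$ and $g=3$. Then $c\equiv2\pmod4$, so $c\ge2$. By \eqref{eq:fail} we have $b>3c$, and by parity $b\ge3c+2$. The second condition in \eqref{eq:goal} holds on the interval $1/c\le\sigma\le4/d$, whose length is
$$\frac{3(c-1)}{c(c+3)}\ge\frac2{3c+2}\ge\frac2b.$$
(The first inequality is $7c^2-9c-6\ge0$.) So $b\sigma/4$ covers a closed interval of length at least $1/2$, and the first condition holds somewhere as well.\qedhere
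\end{itemize}
\end{proof}

\subsection{How lonely is $(1,2,3,12k)$?}
The following value, which is an instance of \cite[Theorem 3.1]{kravitz}, completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:exception}
Every positive integer $k$ satisfies $\ML(1,2,3,12k)=3k/(12k+1)$.
\end{prop}

\begin{proof}
Put $\delta=3k/(12k+1)$. At time $\delta$ the runners are at $\delta,2\delta,3\delta,-\delta$, so $\ML\ge\delta$. For the upper bound, apply Lemma \ref{lem:upper} with $x=2$ and $y=1$. We cannot have $N=4$, since $12k$ is at the origin at all times in $\frac14\Z$. Each of the other sums $N=3,\,5,\,12k+1,\,12k+2,\,12k+3$ has $\floor{N/4}/N\le\delta$.
\end{proof}

\section{Concluding remarks}

\subsection{The common factor $2$}
The hypothesis $g\ge3$ is what makes condition (B) of Lemma \ref{lem:lift} sufficient. For $g=2$, the interval in (A) is shorter than $1$ as soon as $y>0$. Further exceptions do occur there, such as the speeds $1,2,3,4$ and $1,3,4,14$ \cite{yi}.

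\subsection{Future work}
According to \cite{yi}, every quadruple with greatest common divisor $1$ and $\ML<1/4$ is $\{1,2,3,4k\}$, $\{x,y,x+y,x+2y\}$, or $\{1,3,4,14\}$. Our argument does not recover this classification, and it leaves two questions.
\begin{enumerate}
\item Can the quadruples in which no two speeds have a common factor above $2$ also be classified by hand?
\item Is there a lifting argument for five speeds, three of which have a large common factor?
\end{enumerate}

\end{document}
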